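# What is the shape of the dynamical susceptibility of a cooperative glass model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature growth of the four-point susceptibility $\chi_4(t)$ in the two-spin facilitated Fredrickson–Andersen model, with no independent-defect approximation. Let $q$ be the vacancy density and $\tau$ the relaxation time. In $d=2$ we prove that, up to factors $\tau^{o(1)}$, the susceptibility stays bounded until $t=\sqrt\tau$, grows as $t^2/\tau$, and collapses after $t=\tau$. Its maximum is $\exp[(\pi^2/9+o(1))/q]$. The growth and peak exponents are therefore $\mu=2$ and $\lambda=1$. In $d=3$ we prove the same growth law for $\tau^{1/2}\ll t\ll\tau^{2/3}$, and in every $d\ge2$ we prove that the maximum is at least $\tau^{1-o(1)}$. The derivation rests on a Gaussian bound for four-point functions, valid for any local dynamics with detailed balance, and on a variational bound for the response to the fugacity of cooperative defects.

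## I. Introduction

Dynamical heterogeneity in lattice models of glasses is usually measured through the persistence $n_x(t)$, equal to one if the spin at $x$ has not changed during $[0,t]$ and to zero otherwise. Its equilibrium fluctuations define

$$G_4(y,t)=\langle n_0(t)n_y(t)\rangle-\langle n_0(t)\rangle^2,\qquad \chi_4(t)=\sum_yG_4(y,t).\tag{1}$$

Toninelli, Wyart, Berthier, Biroli and Bouchaud [1] proposed to distinguish theories of the glass transition by two exponents. The first describes the rise, $\chi_4\sim t^\mu$. The second relates the peak to the relaxation time, $\chi_4(t^*)\sim\tau^\lambda$. For independent diffusing defects in $d\geq2$ they found $\mu=2$ and $\lambda=1$, with logarithmic corrections in $d=2$. Simulated liquids gave $\mu<1$ and $\lambda\approx0.4$, close to mode-coupling theory (MCT). They left open the case of *cooperative* kinetically constrained models (KCMs), for which they expected an MCT-like regime followed by a regime of diffusing extended defects.

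The prototype of these models is the two-spin facilitated Fredrickson–Andersen model (FA-2f) [2]. The picture of rare mobile macro-defects was developed in Ref. [3]. Four-point functions of cooperative KCMs have been studied by simulation and by heuristic arguments [4–6], and $\chi_4$ can be bounded from below by the response to temperature [6,7]. On the rigorous side, Hartarsky, Martinelli and Toninelli [8] obtained the sharp asymptotics of $\tau$ for FA-2f. That result concerns a single site. To our knowledge, neither $\mu$ nor $\lambda$ has been derived from the microscopic dynamics of FA-2f. The difficulty is that each defect rearranges the medium through which all the others move, and the dynamics has no monotonicity.

Our results are the following. The thermodynamic limit is taken first, then $q\to0$, and we write $t=\tau^\alpha$ with $\alpha>0$ fixed.

*Growth.* In $d=2$ and $d=3$, one has $\chi_4(t)\le\tau^{o(1)}$ for $\alpha\le1/2$, and

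$$\chi_4(t)=\frac{t^2}{\tau^{1+o(1)}}\qquad\text{for }\ \frac12<\alpha<\frac2d .\tag{2}$$

*Peak in two dimensions.* In $d=2$, Eq. (2) covers the whole rise. For $\alpha>1$ one has again $\chi_4(t)\le\tau^{o(1)}$. The global maximum satisfies

$$t^*=\tau^{1+o(1)},\qquad \chi_4(t^*)=\tau^{1+o(1)}=\exp\Big[\frac{\pi^2+o(1)}{9q}\Big].\tag{3}$$

During the rise, $\chi_4$ is dominated by distances $|y|=t^{1/2+o(1)}$.

*Peak in any dimension.* For every $d\ge2$ and $\alpha<1$,

$$\overline\chi_4(t)\equiv\int_0^\infty\frac{ds}{t}\,e^{-s/t}\chi_4(s)\ \ge\ \frac{t^2}{\tau^{1+o(1)}},\tag{4}$$

and

$$\tau^{1-o(1)}\le\max_{s\le\tau}\chi_4(s)\le C\tau^{d/2}.\tag{5}$$

For $d\ge3$ we do not close the gap between the two sides of Eq. (5).

Section II proves a general diffusive bound on dynamical correlations. Section III defines the model and its defects. Section IV treats the rise of $\chi_4$ and Section V its peak. We conclude in Section VI. The longer calculations are in two appendices.

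## II. Diffusive spreading of correlations

Consider spins taking finitely many values on a periodic lattice of $N$ sites. Let $|\cdot|$ be the maximum norm and $B_x(r)$ the cube of radius $r$ centred at $x$. Each site $z$ has a Poisson clock of rate one. When it rings, the spins in $B_z(b)$ are updated by a rule that depends only on them and obeys detailed balance for a measure $\nu$. The initial configuration $\eta_0$ is drawn from $\nu$.

Let $\Delta_{xy}(r)$ be the largest static covariance between two functions, bounded by one, of the spins in $B_x(r)$ and in $B_y(r)$. We claim that for $|x-y|>2r$,

$$|{\rm Cov}(n_x(t),n_y(t))|\le\Delta_{xy}(r)+C\exp\Big(-\frac{c\,r^2}{t+r}\Big),\tag{6}$$

where $c,C>0$ depend only on $d$ and $b$.

The proof combines the usual light cone, as used in Ref. [9], with Carne's Chebyshev expansion [10]. Chebyshev polynomials were used in a similar way for static correlations in Ref. [11], with an application to kinetic Ising models in Ref. [12]. A related diffusive cutoff for zero-range processes appears in Ref. [13].

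*Short times.* Truncate the dynamics to a cube $Q$ by keeping only the clocks with $B_z(b)\subset Q$. Run both dynamics from the same configuration with the same noise. A discrepancy at a given site, at distance at least $r$ from the complement of $Q$, requires a time-ordered chain of $k=\lceil r/2b\rceil$ rings, each within distance $2b$ of the previous one. By time $s$ this has probability at most $[(4b+1)^ds]^k/k!$. Hence

$${\rm Prob}(\text{discrepancy by time }s)\le e^{-r/2b}\quad\text{for } s\le\varepsilon r,\qquad \varepsilon^{-1}=2be^2(4b+1)^d.\tag{7}$$

*Long times.* Let $\varphi(s)=\int_0^\infty e^{-Es}dm(E)$, where $m$ is a signed measure of total variation at most 2. Then for every integer $n\geq 0$,

$$|\varphi(t)|\le4e^{-n^2/(2\lceil t\rceil)}+3^n\max_{0\le s\le n}|\varphi(s)|.\tag{8}$$

To see this, put $j=\lceil t\rceil$ and $u=e^{-Et/j}$. Expanding $\cos^j\vartheta$ gives $u^j=\sum_kp_j(k)T_{|k|}(u)$, where $p_j$ is the law of a simple random walk after $j$ steps and $T_k$ is the Chebyshev polynomial. Since $|T_k(u)|\le1$, the terms with $|k|>n$ sum to at most $2e^{-n^2/2j}$ in absolute value. The recursion $T_{k+1}=2uT_k-T_{k-1}$ shows that the absolute values of the coefficients of $T_k$ sum to at most $3^k$. Finally $\int u^i\,dm=\varphi(it/j)$ and $t/j\le1$, which gives Eq. (8).

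Now truncate the dynamics to $B_x(r)$ and $B_y(r)$ separately. The truncated dynamics still obeys detailed balance. For either dynamics, and for $A=\{x\}$, $\{y\}$ or $\{x,y\}$,

$$\Big\langle\prod_{w\in A}n_w(s)\Big\rangle=\langle 1,e^{-sH_A}1\rangle_\nu .$$

Here $-H_A$ generates the process killed when a spin of $A$ changes, and $H_A$ is self-adjoint and non-negative. The difference between the two dynamics is thus a function $\varphi$ as above. Equations (7) and (8), with $n=\lfloor\varepsilon r\rfloor$, bound it by $Ce^{-cr^2/(t+r)}$.

In the truncated dynamics, $n_x$ and $n_y$ are independent given $\eta_0$, and their conditional means depend only on the respective cubes. Their covariance is at most $\Delta_{xy}(r)$, which proves Eq. (6).

In a KCM the measure $\nu$ is a product, so $\Delta_{xy}=0$. At all temperatures, therefore,

$$|G_4(y,t)|\le Ce^{-c|y|^2/(t+|y|)},\qquad\chi_4(t)\le C(1+t)^{d/2}.\tag{9}$$

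Equations (7) and (9) also justify the limit $N\to\infty$ in $\chi_4$ and $\overline\chi_4$. All estimates below are uniform in large $N$.

## III. Cooperative defects

### A. The model and known results

In FA-2f each site is independently empty with probability $q$ in equilibrium. The flip rate $c_y$ at $y$ vanishes unless at least two neighbours of $y$ are empty. In that case $c_y=q$ if $y$ is occupied and $c_y=1-q$ if it is empty, and the flip is called legal. Let $\tau_0$ be the first time at which the origin is empty, and define $\tau=\langle\tau_0\rangle$ on the infinite lattice.

For a rectangular box $Q$, the *closure* $[\eta]_Q$ is obtained from the vacancies in $Q$ by repeatedly adding every site of $Q$ that has at least two neighbours in the set. The box is *spanned* if $[\eta]_Q=Q$. Its *size* is its longest side. A legal flip leaves $[\eta]_Q$ unchanged if the flipped site and all its neighbours lie in $Q$.

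We use four published results.

1. The closure in a box is a union of spanned boxes at mutual graph distance at least three. A spanned box of size at least $k$ contains at least $k/2$ vacancies, and it contains a spanned box of size between $k$ and $2k$ [14].

2. There are constants $\kappa_d$, with $\kappa_2=\pi^2/18$, that mark the threshold for spanning [15,16]. In particular, for each $\delta>0$ and small $q$, a cube of side $\lfloor\exp[(\kappa_d-\delta)q^{-1/(d-1)}]\rfloor$ is spanned with probability less than $1/2$.

3. With the same constants, $\tau=\exp[(d\kappa_d+o(1))q^{-1/(d-1)}]$. This is Theorem 1.3 of Ref. [8], stated for all $d\geq2$ with the proof written out for $d=2$.

4. In $d=2$, Section 5 of Ref. [8] shows that for some $t_+=\tau^{1+o(1)}$,

$$\int_{t_+}^\infty{\rm Prob}(\tau_0>s)\,ds\to0,\qquad{\rm Prob}(\tau_0>s)\le\exp\big(-s\,e^{-C|\ln q|^3/q}\big).\tag{10}$$

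We write $X\lesssim Y$ for $X\le\tau^{o(1)}Y$, so that all powers of $1/q$ are absorbed. A quantity is *negligible* if it is smaller than every power of $1/\tau$.

### B. Seeds

Put $\ell=\lceil q^{-3}\rceil$, $B_x=B_x(2\ell)$ and $|B|=(4\ell+1)^d$. A *seed* is a spanned box of size between $\ell$ and $2\ell$. Let $a_x=1$ if $B_x$ contains a seed, and $a_x=0$ otherwise. Seeds are rare (Appendix A.1):

$$\langle a_x\rangle\lesssim1/\tau.\tag{11}$$

Seeds can appear only next to existing seeds. More precisely:

**(C)** *If a legal flip at $y$ changes some $a_w$, then $a_y=1$ both before and after the flip.*

Indeed, a seed that is created or destroyed contains $y$, so it lies in $B_y$. Thus $a_y=1$ in one of the two configurations. By result 1, $a_y=1$ exactly when $[\eta]_{B_y}$ contains a box of size at least $\ell$, and the flip does not change this closure.

### C. Visits of the defects

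Let $U_x(t)=\max_{s\le t}a_x(\eta_s)$ record whether a seed has visited $B_x$, and put $S(t)=\langle U_0(t)\rangle$.

Many spins flip without any such visit. To separate them, define the *local dynamics* at $x$. It has the same initial spins and noise in $B_x$, but all sites outside $B_x$ are held occupied. Let $n'_x(t)$ be its persistence at $x$, and put

$$W_x(t)=n'_x(t)-n_x(t).$$

The variables $n'_x$ attached to disjoint cubes are independent. Finally, let $Y_x(t)=1$ if $x\notin[\eta_0]_{B_x}$ and $x$ flips by time $t$, and $Y_x(t)=0$ otherwise.

We prove in Appendix A that, uniformly in $t$,

$$|W_x(t)|\le U_x(t),\qquad S(t)\lesssim(1+t)/\tau,\tag{12}$$

and that for $t=\tau^\alpha$ with $0<\alpha<1$,

$$\langle Y_0(t)\rangle\gtrsim t/\tau,\qquad\langle W_0(t)\rangle\gtrsim t/\tau.\tag{13}$$

The last bound needs an argument, because a passing defect can also prevent a flip that the local dynamics would have made.

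## IV. Growth of the susceptibility

Let $d=2$ or $3$ and $0<\alpha<2/d$. Introduce the lengths

$$R=\lceil\sqrt t\,\tau^{\delta}\rceil,\qquad L=\lceil\sqrt t\,\tau^{2\delta}\rceil,$$

with $\delta>0$ small enough that $L^d\le\tau^{1-\delta}$. By Eq. (9), the sum $\sum_{|y|>R}|G_4|$ is negligible. By Eq. (11), a cube of side $L$ usually contains no seed. These two facts replace the assumption of independent defects.

### A. Upper bound

Let $w(y)=w(-y)$ be a weight with $|w|\le1$, supported in $B_0(L)$. Inserting $n=n'-W$ gives

$$\sum_yw(y)G_4(y,t)=\sum_yw(y)\big[{\rm Cov}(n'_0,n'_y)+\langle W_0W_y\rangle-\langle W_0\rangle^2\big]-2\langle W_0X\rangle,$$

where $X=\sum_yw(y)(n'_y-\langle n'_y\rangle)$.

The first covariance vanishes for $|y|>4\ell$. The sum $X$ splits into $|B|$ sums of independent bounded terms, one for each sublattice of spacing $4\ell+1$. By Hoeffding's inequality, $|X|\le|B|q^{-1}L^{d/2}$ except with negligible probability. Equation (12) then gives $|\langle W_0X\rangle|\lesssim L^{d/2}t/\tau\le t/\sqrt\tau$. Hence

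$$\Big|\sum_yw(y)\big[G_4(y,t)-\langle W_0W_y\rangle\big]\Big|\lesssim1+\frac{t}{\sqrt\tau}+\tau^{-\delta}\frac{t^2}{\tau}.\tag{14}$$

We next count pairs of visited sites. Let $\Lambda=B_0(2L)$ and $Z=\sum_{x\in\Lambda}a_x$. Equation (11) and independence of distant cubes give $\langle Z^2\rangle\lesssim L^d/\tau$.

If $U_x(t)=1$, then either $a_x=1$ at time $t$, or a clock in $B_x$ has rung while $a_x=1$. Denoting the clock at $y$ by $\mathcal N_y$, we get

$$\sum_{x\in\Lambda}U_x(t)\le Z(\eta_t)+\sum_y\int_0^tg_y(\eta_{s^-})\,d\mathcal N_y(s),\qquad g_y=\sum_{x\in\Lambda\cap B_y}a_x .$$

The compensator of the last term is $|B|\int_0^tZ\,ds$, whose second moment is at most $|B|^2t^2\langle Z^2\rangle$ by stationarity. The remaining martingale has variance $t\sum_y\langle g_y^2\rangle\le t|B|^2\langle Z\rangle$. By translation invariance,

$$\sum_{|y|\le L}\langle|W_0W_y|\rangle\le L^{-d}\Big\langle\Big(\sum_{x\in\Lambda}U_x\Big)^2\Big\rangle\lesssim\frac{t^2}{\tau}.\tag{15}$$

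Taking $w=1$ on $B_0(L)$ in Eq. (14) yields $\chi_4(t)\lesssim1+t^2/\tau$.

### B. Lower bound

Now suppose $\alpha>1/2$ and take also $\delta\le\alpha-1/2$. The right side of Eq. (14) is then $\lesssim\tau^{-\delta}t^2/\tau$.

Let $\Gamma$ be a cube of side $L$ and $w_\Gamma(y)=|\Gamma\cap(\Gamma+y)|/L^d$. For $|y|\le R$ we have $1-w_\Gamma(y)\le dR/L\lesssim\tau^{-\delta}$. Apply Eq. (14) to $w_\Gamma$, and also to $1-w_\Gamma$ restricted to $B_0(R)$. Bounding the second contribution by Eq. (15) gives

$$\chi_4(t)=L^{-d}\Big\langle\Big(\sum_{x\in\Gamma}W_x\Big)^2\Big\rangle+O\Big(\tau^{-\delta+o(1)}\frac{t^2}{\tau}\Big).\tag{16}$$

We show that a visit requires an initial seed within distance $R$. Let $g$ be the indicator that $B_x(R)$ contains no seed, and put $\varphi(s)=\langle g(\eta_0)U_x(s)\rangle$. Then

$$\varphi(s)=\langle g\rangle-\langle g,e^{-sH}(1-a_x)\rangle_\nu,$$

where $-H$ generates the process killed when $a_x=1$. So Eq. (8) applies.

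The dynamics truncated to $B_x(R)$ conserves the closure in that cube, so it never produces a seed there when $g=1$. With $r=R-2\ell$ and $b=1$, Eq. (7) gives $\varphi(s)\le|B|e^{-r/2}$ for $s\le\varepsilon r$. By Eq. (8), $\varphi(t)$ is negligible.

Let $\mathcal S$ be the event that $\Gamma$, enlarged by $R$ on every side, initially contains a seed. Its probability is $\lesssim L^d/\tau$. The Cauchy–Schwarz inequality gives, up to a negligible term,

$$L^d\langle W_0\rangle\le{\rm Prob}(\mathcal S)^{1/2}\Big\langle\Big(\sum_{x\in\Gamma}W_x\Big)^2\Big\rangle^{1/2}.$$

By Eq. (13), the main term in Eq. (16) is therefore $\gtrsim\tau\langle W_0\rangle^2\gtrsim t^2/\tau$. This proves Eq. (2).

### C. The dynamical length in two dimensions

For $|y|>4\ell$, the decomposition $n=n'-W$ gives $|G_4(y,t)|\le4S(t)$. In $d=2$, the distances $|y|\le\sqrt t\,\tau^{-\delta}$ thus contribute $\lesssim1+\tau^{-2\delta}t^2/\tau$. Distances beyond $\sqrt t\,\tau^\delta$ contribute a negligible amount. For $1/2<\alpha<1$ and any small $\delta$, all but a vanishing fraction of $\chi_4$ comes from between these two lengths.

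## V. Height of the peak

### A. Two dimensions

Letting $\alpha$ approach 1 in Eq. (2) gives $\sup_s\chi_4(s)\ge\tau^{1-o(1)}$, while Eq. (9) gives $\chi_4(s)\le C(1+s)$. To obtain Eq. (3), it remains to show that for every $\delta>0$,

$$\sup_{s\ge\tau^{1+\delta}}\chi_4(s)\lesssim1.\tag{17}$$

Let $P(s)=\langle n_0(s)\rangle$. We use $|G_4|\le P(s)$ for $|y|\le\sqrt s\ln s$ and Eq. (9) beyond. For large $s$ this gives

$$\chi_4(s)\le1+Cs(\ln s)^2P(s).\tag{18}$$

Write $P=(1-q)P_1+qP_0$, according to whether the origin is initially occupied or empty. Then $P_i(s)=\langle1,e^{-sH_i}1\rangle$, where $H_i$ acts on the other spins and includes killing at rate $c_0$. Equation (10) controls $P_1(s)={\rm Prob}(\tau_0>s)/(1-q)$.

To control $P_0$, note that for $q\le1/2$ an empty origin increases all rates, including the killing rate. So $H_0\ge H_1$ as quadratic forms. Since $1\le uE+e^{-uE}$, every function $h$ with $|h|\le1$ satisfies

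$$\langle h^2\rangle\le u\langle h,H_1h\rangle+\langle h,e^{-uH_1}h\rangle\le u\langle h,H_0h\rangle+P_1(u).$$

The choice $h=e^{-sH_0/2}1$ gives $P_0(s)\le-uP_0'(s)+P_1(u)$. Integrating, we find $P(s)\le e^{-s/u}+P_1(u)$ for $u\le s$.

Take $u=s/(\ln s)^2$ and $s\ge\tau^{1+\delta}$. Then $u\ge2t_+$, and the first part of Eq. (10) gives $P_1(u)\le1/u$. Equation (18) becomes $\chi_4(s)\le C(\ln s)^4$, which is $\lesssim1$ when $\ln s\le q^{-2}$. For larger $s$, the second part of Eq. (10) gives $P_1(u)\le2e^{-\sqrt s}$, so $\chi_4(s)\le2$. This proves Eq. (17).

### B. Three dimensions and higher

For $t\gg\tau^{2/d}$ a diffusive volume contains many defects, and the method of Section IV fails. We instead bound fluctuations by a response, as in Refs. [6,7], using the Cramér–Rao inequality for trajectories (see, e.g., Ref. [17]). The field we choose is conjugate to the number of cooperative defects. The argument holds for all $d\ge2$.

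Overlapping seeds should count as one defect. We therefore set

$$D_z=\frac{a_z}{\sum_{w\in B_z(4\ell)}a_w},\qquad M=\sum_zD_z,$$

with $0/0=0$. Let $\nabla_y$ denote the change caused by flipping $y$. The number $M$ changes only when two defects meet, and Appendix B.1 shows that

$${\rm Var}\,M\lesssim N/\tau,\qquad\langle c_y|\nabla_yM|^k\rangle\lesssim1/\tau^2\quad(k=1,2).\tag{19}$$

Consider the reversible, translation-invariant models

$$\nu_\theta\propto e^{\theta M}\nu,\qquad c_y^\theta=c_y\,e^{\theta\nabla_yM/2},\tag{20}$$

with mean persistence $P^\theta(s)$. At $\theta=0$, the $\theta$-derivative of the log-likelihood of a trajectory on $[0,s]$ is

$$\Sigma=M(\eta_0)-\langle M\rangle+\frac12\sum_y\int_0^s\nabla_yM(\eta_{u^-})\,[d\mathcal J_y(u)-c_y\,du],$$

where $\mathcal J_y$ counts the flips at $y$. The sum is a martingale, so

$$\langle\Sigma^2\rangle={\rm Var}\,M+\frac s4\sum_y\langle c_y(\nabla_yM)^2\rangle\lesssim\frac N\tau\Big(1+\frac s\tau\Big).$$

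Since $N\partial_\theta P^\theta(s)={\rm Cov}(\sum_xn_x(s),\Sigma)$ at $\theta=0$, the Cauchy–Schwarz inequality gives

$$\big(\partial_\theta P^\theta(s)|_{\theta=0}\big)^2\lesssim\frac{\chi_4(s)}{\tau}\Big(1+\frac s\tau\Big).$$

Let $\Phi(\theta)=\int_0^\infty(1-P^\theta(s))e^{-s/t}ds/t$ be the probability that the origin flips before an independent exponential time of mean $t$. A second use of Cauchy–Schwarz gives, for $t\le\tau$,

$$\overline\chi_4(t)\gtrsim\tau\,\Phi'(0)^2.\tag{21}$$

It remains to show that adding defects speeds up relaxation proportionally. This cannot be done trajectory by trajectory, because the dynamics is not monotone. In Appendix B.2 we deduce it from a variational principle. For $0<\alpha<1$,

$$\Phi'(0)\gtrsim t/\tau.\tag{22}$$

Equations (21) and (22) prove Eq. (4). By Eq. (9), times $s>\tau$ contribute negligibly to $\overline\chi_4(\tau^\alpha)$. Letting $\alpha$ approach 1 gives the lower bound in Eq. (5). The upper bound is Eq. (9).

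## VI. Conclusion and final comments

In two dimensions we have obtained the rise, the peak and the fall of $\chi_4$ for a cooperative KCM, up to factors $\tau^{o(1)}$. The exponents $\mu=2$ and $\lambda=1$, derived in Ref. [1] for independent point defects, are exact for this interacting model. This confirms the macro-defect picture [1,3] at the level of four-point functions. In all dimensions $d\ge2$ the maximum grows at least as $\tau^{1-o(1)}$. A value such as $\lambda\approx0.4$ can therefore occur in FA-2f only as a crossover.

The limit $q\to0$ is taken with $\ln t/\ln\tau$ fixed, and the factors $\tau^{o(1)}$ may be large at densities accessible to simulation. Our results do not describe that regime.

Two questions remain. For $d\ge3$ we expect Eq. (2) to hold up to $\alpha=1$, but an upper bound beyond $\alpha=2/d$ requires control of many defects within one diffusive volume. It would also be natural to treat the Kob–Andersen lattice gas. Section II applies to it directly, while the rest of the argument would need a relaxation time matching the inverse seed density up to $\tau^{o(1)}$.

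## Appendix A: Calculations for seeds

### A.1 Density

Take the cube of result 2, and call its side $L_\delta$. With probability at least $1-dL_\delta^de^{-q\ell}=1-o(1)$, every axis-parallel segment of $\ell$ sites in it contains a vacancy.

On this event, a single seed spans the cube. Indeed, a layer adjacent to a face of a box in the closure joins the closure as soon as it contains one vacancy. The seed therefore grows across the cube in all directions transverse to its longest side, and then in the remaining direction.

The cube contains $m=\lfloor L_\delta/(4\ell+1)\rfloor^d$ disjoint copies of $B_0$. If $m\langle a_0\rangle\ge1$, it would be spanned with probability at least $1-e^{-1}-o(1)>1/2$. Hence $\langle a_0\rangle<1/m$. Since $\delta$ is arbitrary, result 3 gives Eq. (11).

### A.2 Dynamics in the absence of seeds

This step adapts the lower-bound argument of Section 2 of Ref. [8]. Let $C_x$ be the box of $[\eta]_{B_x}$ containing $x$, or the empty set if there is none. We first show:

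**(L)** *If $a_x=0$ before and after a legal flip, then $C_x$ is unchanged.*

Only a flip at a boundary site $y$ of $B_x$ can change the closure. In the configuration with $y$ empty, the box containing $y$ has size less than $\ell$, so it does not contain $x$. All other boxes are spanned without $y$ and are unaffected by filling it. This proves (L).

If $U_x(t)=0$, then $C_x$ is constant up to time $t$. If it is empty, $x$ stays occupied. Otherwise it is surrounded by occupied sites and evolves autonomously. The same is true for the local dynamics, which conserves $[\eta]_{B_x}$. The two histories of $x$ thus coincide, and $|W_x|\le U_x$. Counting clock rings as in Section IV.A gives $S(t)\le(1+|B|t)\langle a_0\rangle$. This proves Eq. (12).

For fixed $k$, result 1 and a union bound give

$${\rm Prob}(C_x\text{ has size}\ge k)=O(|B|q^{k/2}).\tag{A1}$$

For large $k$ this tends to zero. If $C_x$ is non-empty and of size less than $k$, there is a vacancy within distance $k$ of $x$. Hence ${\rm Prob}(C_x\ne\emptyset)\to0$.

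By Markov's inequality, $\tau_0\le4\tau$ with probability at least $3/4$. If initially $C_0=\emptyset$, this forces $U_0(4\tau)=1$. So $S(4\tau)\ge1/2$ for small $q$. The survival probability $1-S$ of a reversible process is a positive mixture of exponentials, so $S$ is concave. Therefore

$$S(t)\ge t/(8\tau)\qquad(t\le4\tau).\tag{A2}$$

### A.3 Net effect of a visit

We first bound the positive part of $W$. Suppose that $U_0(t)=1$ and that $Q=B_0(4\ell)$ initially contains no seed. The visiting seed must have a vacancy at some $y\in B_0$ outside $[\eta_0]_Q$. Otherwise it would lie inside that closure, all of whose boxes have size less than $\ell$. Since $B_y\subset Q$, we have $Y_y(t)=1$. Thus

$$\langle Y_0(t)\rangle\ge S(t)/|B|-\tau^{-1+o(1)}.\tag{A3}$$

With Eq. (A2), this proves the first bound in Eq. (13). Note also that $Y_0=1$ implies $W_0=1$.

We now bound the negative part. Call $x$ *slow* if its first flip in the local dynamics occurs at a finite time larger than $\sqrt t$. If $W_0(t)=-1$, then either $U_0(\sqrt t)=1$, or the origin is slow and $U_0(t)=1$.

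The probability $p$ of being slow is smaller than every power of $q$. To see this, fix $k$ and suppose $C_x$ has size less than $k$. The local dynamics in $C_x$ is then a reversible chain with at most $j=2^{k^d}$ states and non-zero rates between $q$ and 1. If $x$ can flip at all, it can do so within $j$ moves from every accessible state. It then flips in each unit of time with probability at least $\epsilon_kq^j$, for some $\epsilon_k>0$. By Eq. (A1),

$$p\le O(|B|q^{k/2})+\exp(-\epsilon_kq^j\lfloor\sqrt t\rfloor),$$

and $k$ is arbitrary.

We must still exclude that defects visit mostly slow sites. Put $K=\lceil4\ell|B|^2q^{-2}\rceil$, and let $\mathcal G$ be the event that $a_z(\eta_0)=0$ for all $z\in B_0(K)$. Its complement has probability $\lesssim1/\tau$.

Suppose $a_z$ first becomes 1 through a flip at $z'$. Then $|z'-z|\le2\ell$, and by (C), $a_{z'}$ became 1 strictly earlier. Starting from the origin and iterating, we reach a site with $a_z(\eta_0)=1$. On $\mathcal G\cap\{U_0(t)=1\}$ this chain leaves $B_0(K)$. At least $K/2\ell$ sites of $B_0(K)$ therefore have $U_y(t)=1$. By translation invariance,

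$$\frac K{2\ell}\,{\rm Prob}(\mathcal G,\ 0\text{ slow},\ U_0=1)\le\sum_{|y|\le K}\langle\mathbf 1_{0\text{ slow}}\,U_y\rangle=\langle U_0\,N_{\rm slow}\rangle,$$

where $N_{\rm slow}$ counts the slow sites in $B_0(K)$.

Slow sites are independent on each of the $|B|$ sublattices of spacing $4\ell+1$, and $(2K+1)^dp\le1/2$ for small $q$. So ${\rm Prob}(N_{\rm slow}>|B|q^{-2})\le|B|\,2^{-q^{-2}}$, which is negligible. Our choice of $K$ now gives

$${\rm Prob}(W_0=-1)\le S(\sqrt t)+\frac{S(t)}{2|B|}+\tau^{-1+o(1)}.$$

Subtracting this from Eq. (A3), and using Eqs. (12) and (A2), we obtain

$$\langle W_0(t)\rangle\ge\frac{t}{16|B|\tau}-\sqrt t\,\tau^{-1+o(1)}\gtrsim\frac t\tau .$$

This completes the proof of Eq. (13).

## Appendix B: Response to the defect fugacity

### B.1 Approximate conservation

The variable $D_z$ depends only on $B_z(6\ell)$, and $0\le D_z\le a_z$. With Eq. (11), this gives the bound on ${\rm Var}\,M$.

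Suppose a legal flip at $y$ changes $M$. By (C), the set $\mathcal X=\{w\in B_y(10\ell):a_w=1\}$ contains $y$ before and after the flip. Whenever $\mathcal X$ contains $y$ and has diameter at most $4\ell$, we have $D_z=1/|\mathcal X|$ on $\mathcal X$, so that $\sum_{z\in B_y(6\ell)}D_z=1$. No other $D_z$ depends on the spin at $y$.

Thus $\mathcal X$ has diameter larger than $4\ell$ in one of the two configurations. This requires seeds in two disjoint cubes, which has probability $\lesssim1/\tau^2$. Detailed balance and $|\nabla_yM|\le|B_y(6\ell)|$ complete the proof of Eq. (19).

### B.2 Lower bound on the response

*Variational formula.* Let $f(\eta)\in[0,1]$ be the probability, starting from $\eta$, that the origin flips before the exponential time of mean $t$. It solves

$$f-t\sum_{y\ne0}c_y\nabla_yf=t\,c_0(1-f).$$

It is therefore the minimizer of

$$J[f]=\langle f^2\rangle+t\sum_y\langle\mathcal E_y\rangle,\qquad\mathcal E_0=c_0(1-f)^2,\qquad\mathcal E_y=\tfrac12c_y(\nabla_yf)^2\quad(y\ne0).$$

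Averaging the equation against $f$ and against 1 shows that the minimum is $t\langle c_0(1-f)\rangle=\langle f\rangle=\Phi(0)$. The stationarity condition is that, for every function $h$,

$$2\langle fh\rangle+t\sum_y\langle\mathcal E'_y[h]\rangle=0,\tag{B1}$$

where $\mathcal E'_0[h]=-2c_0(1-f)h$ and $\mathcal E'_y[h]=c_y\nabla_yf\,\nabla_yh$ for $y\neq0$. Put $e_y=\langle\mathcal E_y\rangle$. The bound $\Phi\le1$, Cauchy–Schwarz and detailed balance give

$$t\sum_ye_y\le1,\qquad|\langle\mathcal E'_y[h]\rangle|\le3\sqrt{e_y\langle h^2\rangle}.\tag{B2}$$

The same variational formula holds for the models (20). Differentiating the minimum at fixed minimizer gives

$$\Phi'(0)=\sum_z{\rm Cov}\Big(D_z,\ f^2+t\sum_y\mathcal E_y\Big)+\frac t2\langle\mathcal E_0\nabla_0M\rangle.\tag{B3}$$

The terms $\langle\mathcal E_y\nabla_yM\rangle$ with $y\ne0$ vanish, since $\nabla_yM$ is odd under the flip and $\nu\,\mathcal E_y$ is even. By Eq. (19), the last term of Eq. (B3) is $\lesssim t/\tau^2$ in absolute value.

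*Distant flips carry little energy.* The local dynamics at the origin has rates at most $c_y$ in $B_0$, the same rate $c_0$, and no moves outside $B_0$. Its functional, evaluated at $f$, is at most $J[f]-t\sum_{y\notin B_0}e_y$. It is also at least its own minimum $\Phi_{\rm loc}$. By Eq. (12),

$$t\sum_{y\notin B_0}e_y\le\Phi(0)-\Phi_{\rm loc}=\int_0^\infty\frac{ds}t\,e^{-s/t}\langle W_0(s)\rangle\lesssim\frac t\tau.\tag{B4}$$

*Flips near a seed carry enough energy.* Let $I$ be the indicator that $0\in[\eta]_{B_0}$. Then $c_0(1-I)=0$, so Eq. (B1) with $h=1-I$ gives

$$t\sum_{y\ne0}\langle c_y\nabla_yf\,\nabla_yI\rangle=2\langle f(1-I)\rangle\ge\frac2e\langle Y_0(t)\rangle\gtrsim\frac t\tau.$$

By (L), a legal flip that changes $I$ has $y\in B_0$, and has $a_0=1$ before or after the flip. Detailed balance gives

$$\sum_y\langle c_y|\nabla_yI|\rangle\le2|B|\langle a_0\rangle\lesssim\frac1\tau,\qquad\langle\mathcal E_y|\nabla_yI|\rangle\le2\langle a_0\mathcal E_y\rangle.$$

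Since $a_0\le|B_0(4\ell)|D_0$, the Cauchy–Schwarz inequality yields

$$\sum_{y\in B_0}\langle D_0\mathcal E_y\rangle\gtrsim1/\tau.\tag{B5}$$

*Adding a defect.* We express each covariance in Eq. (B3) as the effect of inserting a defect, in analogy with the Mecke formula for Poisson processes. Let $\omega$ be an independent equilibrium configuration of $B_z(6\ell)$, and let $\eta^\omega$ be $\eta$ with this cube replaced by $\omega$. Define

$$(\mathcal A_zh)(\eta)=\mathbb E_\omega\big[D_z(\omega)\,\big(h(\eta^\omega)-h(\eta)\big)\big],\qquad\rho=\langle D_z\rangle\lesssim1/\tau.$$

Then $\langle\mathcal A_zh\rangle={\rm Cov}(D_z,h)$, and

$$\mathcal A_z(h^2)-2h\,\mathcal A_zh=\mathbb E_\omega\big[D_z(\omega)\big(h(\eta^\omega)-h(\eta)\big)^2\big]\ge0.\tag{B6}$$

Let $\gamma_z$ be the average of Eq. (B6) for $h=f$. We have $\gamma_z\le\rho$ and $\langle(\mathcal A_zf)^2\rangle\le\rho\gamma_z$.

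If $|y-z|>7\ell$, then $\mathcal A_z$ commutes with $\nabla_y$ and with multiplication by $c_y$. Equation (B6), applied to $\nabla_yf$ or to $1-f$, then gives ${\rm Cov}(D_z,\mathcal E_y)\ge\langle\mathcal E'_y[\mathcal A_zf]\rangle$.

Now subtract Eq. (B1) with $h=\mathcal A_zf$ from the $z$-th covariance in Eq. (B3). Every distant $y$ leaves a non-negative remainder, which we drop. For nearby $y$ we use Eq. (B2). The result is

$${\rm Cov}\Big(D_z,f^2+t\sum_y\mathcal E_y\Big)\ge\gamma_z+t\sum_{y:\,|y-z|\le7\ell}\Big[\langle D_z\mathcal E_y\rangle-\rho e_y-3\sqrt{\rho e_y\gamma_z}\Big].\tag{B7}$$

Put $v=|B_0(7\ell)|$. We bound the square root in two ways:

$$3t\sqrt{\rho e_y\gamma_z}\le\begin{cases}3\rho\sqrt t,&y\in B_0,\\[2pt] \gamma_z/v+\tfrac94vt^2\rho\,e_y,&y\notin B_0.\end{cases}$$

The terms $\gamma_z/v$ are absorbed by the first term of Eq. (B7). We sum over $z$ and keep only $z=0$, $y\in B_0$ among the non-negative terms $\langle D_z\mathcal E_y\rangle$. This gives

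$$\Phi'(0)\ge t\sum_{y\in B_0}\langle D_0\mathcal E_y\rangle-v\rho-3v|B|\rho\sqrt t-\tfrac94v^2\rho\,t^2\sum_{y\notin B_0}e_y-t\,\tau^{-2+o(1)}.$$

The first term is $\gtrsim t/\tau$ by Eq. (B5). Using Eq. (B4), the four others are $\lesssim1/\tau$, $\sqrt t/\tau$, $t^2/\tau^2$ and $t/\tau^2$ respectively. For $t=\tau^\alpha$ with $0<\alpha<1$, each is smaller than $t/\tau$ by a power of $\tau$. This proves Eq. (22).
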